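\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\wto}{\rightharpoonup}

\title{Well-posedness of parabolic equations\\ in anisotropic Musielak-Orlicz spaces\\ without balance conditions}
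\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\sloppy

\begin{abstract}
We consider the Dirichlet problem for
\[\partial_t u-\dv A(t,x,\nabla u)=f\in L^1(\OT)\]
on an arbitrary bounded open set. The monotone field $A$ is governed by an anisotropic $N$-function $M$ that is merely measurable in $(t,x)$ and obeys no growth condition. For $M$ independent of time we give a necessary and sufficient condition for existence, uniqueness and stability of renormalized solutions. It allows the Lavrentiev phenomenon. For every $M$, with no further assumption, we construct entropy solutions that depend on the data in an order-preserving and $L^1$-contractive way. Two examples show that renormalized solutions may fail to exist, and that they may fail to be unique in reflexive spaces that change with time. The second one answers a question of Chlebicka, Gwiazda and Zatorska-Goldstein. The proofs replace approximation by smooth functions with a blow-up argument.
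\end{abstract}

\section{Introduction}

The purpose of this paper is to determine what has to be assumed about the modular function for a monotone parabolic equation with $L^1$-data to be well posed. Chlebicka, Gwiazda and Zatorska-Goldstein \cite[Theorem~1.1]{CGZ18} obtained a unique renormalized solution on Lipschitz domains when $M=M(x,\xi)$ satisfies a condition of log-H\"older type, called (M) there. They noted that (M) can be dropped in reflexive spaces. We replace both hypotheses by a single condition that is \textbf{necessary and sufficient}. We also show what remains true, and what does not, when \textbf{no} condition is imposed.

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded open set, let $T<\infty$ and $\OT=(0,T)\times\Omega$. Given $f\in L^1(\OT)$ and $u_0\in L^1(\Omega)$, we look for $u$ with
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_t u-\dv A(t,x,\nabla u)=f&\text{in }\OT,\\
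u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
We write $z=(t,x)$. Throughout, $M(z,\xi)$ is an $N$-function in the sense of Definition~\ref{def:N}: it is convex and even in $\xi$, and both $M$ and its conjugate $M^*$ are integrable in $z$ for each fixed $\xi$. The relevant classes of functions are
\begin{gather*}
V_T^M=\{u\in L^1(0,T;W^{1,1}_0(\Omega)):\ \nabla u\in L_M(\OT)\},\\
\W=\{v\in V_T^M\cap L^\infty(\OT):\ \partial_tv\in L^\infty(\OT)\},\qquad
\W_0=\{\vp\in\W:\ \vp=0\text{ for $t$ near }T\}.
\end{gather*}
The field $A:\OT\times\R^N\to\R^N$ is subject to the following conditions, for a.e.\ $z$ and all $\xi,\eta\in\R^N$.
\begin{itemize}
\item[(A1)] $A$ is measurable in $z$ and continuous in $\xi$.
\item[(A2)] There are $c\in(0,1]$ and $0\le h\in L^1(\OT)$ such that
\[A(z,\xi)\cdot\xi\ge M(z,c\xi)+M^*(z,cA(z,\xi))-h(z).\]
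\item[(A3)] $(A(z,\xi)-A(z,\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
By convexity, the coercivity and growth conditions of \cite{CGZ18,CGZ19b,BGS,LZ} all imply (A2).

When $M$ does not depend on $t$, we put
\[V=\{v\in W^{1,1}_0(\Omega)\cap L^\infty(\Omega):\ \nabla v\in L_M(\Omega)\},\qquad V_E=\{v\in V:\ \nabla v\in E_M(\Omega)\},\]
and consider the following condition.
\begin{itemize}
\item[(D)] For every $v\in V$ there are $v_j\in V_E$ such that $\nabla v_j\to\nabla v$ modularly.
\end{itemize}
The functions $v_j$ need not be smooth, or even continuous.

Let $T_k(s)=\max\{-k,\min\{s,k\}\}$. If all $T_k(u)$ are weakly differentiable, $\nabla u$ denotes the field equal to $\nabla T_k(u)$ on $\{|u|<k\}$. A function $u$ is a \emph{renormalized solution} to \eqref{P} if it has the following properties.
\begin{itemize}
\item[(R1)] $u\in L^1(\OT)$, and $T_k(u)\in V_T^M$ and $A(\cdot,\nabla T_k(u))\in L_{M^*}(\OT)$ for all $k>0$.
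\item[(R2)] For all $H\in C^1_c(\R)$ and $\vp\in\W_0$,
\[-\int_\OT\Big(\int_{u_0}^uH(s)\,ds\Big)\partial_t\vp\,dz+\int_\OT A(z,\nabla u)\cdot\nabla(H(u)\vp)\,dz=\int_\OT fH(u)\vp\,dz.\]
\item[(R3)] $\int_{\{l<|u|<l+1\}}A(z,\nabla u)\cdot\nabla u\,dz\to0$ as $l\to\infty$.
\end{itemize}
This is the notion used in \cite{CGZ18,CGZ19b}. There the time support of $\vp$ may depend on $x$. Such $\vp$ satisfy $|\vp|\le C(T-t)$, so a cut-off in time shows that the two definitions agree.

The main result is the following characterization.

\begin{theo}\label{theo:main}
Let $\Omega$ be a bounded open set and let $M=M(x,\xi)$ be an $N$-function. The following are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(D)} holds.
\item[(ii)] For every $A=A(t,x,\xi)$ satisfying {\rm(A1)--(A3)} and all $f\in L^1(\OT)$, $u_0\in L^1(\Omega)$, problem \eqref{P} has exactly one renormalized solution $u$, and $u$ is stable in the following sense. Let $A_n$ satisfy {\rm(A1)--(A3)} with the same $c,h$ as $A$, let $A_n(z,\xi)\to A(z,\xi)$ for a.e.\ $z$ and all $\xi$, and let $f_n\to f$, $u_{0,n}\to u_0$ in $L^1$. Then the corresponding solutions converge to $u$ in $L^1(\OT)$.
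\end{itemize}
Moreover, renormalized solutions $u,\hat u$ with the same $A$ and with data $(f,u_0)$, $(\hat f,\hat u_0)$ satisfy
\begin{equation}\label{contr}
\int_\Omega(u-\hat u)^+(t)\,dx\le\int_\Omega(u_0-\hat u_0)^+dx+\int_0^t\!\!\int_\Omega(f-\hat f)^+dx\,ds\qquad\text{for a.e. }t.
\end{equation}
\end{theo}

\begin{rem}\label{rem:D}
Condition (D) holds in each of the following cases.
\begin{itemize}
\item $C_c^\infty(\Omega)$ is modularly dense in $V$. This is true on Lipschitz domains under (M) \cite[Theorem~2.2]{GSZ}, and under the weaker balance conditions of \cite{BC}. Hence Theorem~\ref{theo:main} contains the existence and uniqueness result of \cite{CGZ18}.
\item $M\in\Delta_2$, since then $V_E=V$. Neither regularity in $x$ nor $M^*\in\Delta_2$ is needed. An example is $M=|\xi|^{p(x)}\log(1+|\xi|)$ with any bounded measurable $p\ge1$. This space need not be reflexive, and smooth functions need not be dense in it.
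\item $\overline\Omega$ is covered by open sets $G_i$ such that (D) holds on each $\Omega\cap G_i$ (use a partition of unity). So the two previous cases can be combined in one problem.
\end{itemize}
\end{rem}

Without (D) we use the entropy formulation of \cite{B6,Pr}. Let $\cB$ be the set of nondecreasing $\beta\in C^1(\R)$ such that $\beta(0)=0$ and $\beta'$ has compact support. We always write $B(s)=\int_0^s\beta$. For $v\in\W$ consider the following property.
\begin{itemize}
\item[(E)] For all $\beta\in\cB$ and $0\le\zeta\in C_c^\infty([0,T))$,
\begin{multline*}
-\int_\OT\big(B(u-v)-B(u_0-v(0))\big)\zeta'\,dz+\int_\OT\zeta A(z,\nabla u)\cdot\nabla\beta(u-v)\,dz\\
\le\int_\OT\zeta(f-\partial_tv)\beta(u-v)\,dz.
\end{multline*}
\end{itemize}
An \emph{entropy solution} is a function satisfying (R1), (R3), and (E) for all $v\in C_c^\infty([0,T]\times\Omega)$.

\begin{theo}\label{theo:ex}
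Let $\Omega$ be a bounded open set, let $M=M(t,x,\xi)$ be any $N$-function, and let $A$ satisfy {\rm(A1)--(A3)}. One can assign to every $(f,u_0)\in L^1(\OT)\times L^1(\Omega)$ an entropy solution $u$ to \eqref{P} so that \eqref{contr} holds for any two pairs of data. If $f$ and $u_0$ are square integrable, then $u\in V_T^M\cap L^\infty(0,T;L^2(\Omega))$, $A(\cdot,\nabla u)\in L_{M^*}(\OT)$, and $u$ is a weak solution with test functions in $C_c^\infty([0,T)\times\Omega)$.
\end{theo}

For the operators considered in \cite{CGZ18}, a larger class of functions $v$ restores uniqueness in many cases, again with no regularity of $M$.

\begin{theo}\label{theo:var}
Let $M=M(x,\xi)$, and let $A=A(x,\xi)$ satisfy {\rm(A1)--(A3)} with $h=0$. Assume that $M$ is isotropic, or that $A(x,\cdot)$ is a gradient, or that $M^*\in\Delta_2$. Then for all $L^1$-data there is exactly one entropy solution that satisfies {\rm(E)} for every $v$ in
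\[\cK_A=\{v\in V:\ A(\cdot,\nabla v)\cdot\nabla v\in L^1(\Omega)\}.\]
These solutions obey \eqref{contr}. If a renormalized solution exists, it coincides with this one.
\end{theo}

Finally, Theorem~\ref{theo:ex} is false for renormalized solutions, and Theorem~\ref{theo:main} does not extend to time-dependent $M\in\Delta_2$.

\begin{theo}\label{theo:cex}
Let $\Omega\subset\R^2$ be the disc of radius $2$ centred at $(0,1)$, and let $T>0$. In each of the cases below there are an isotropic $N$-function $M$, with $A=\nabla_\xi M$ strictly monotone, and data $f\in L^1(\OT)$, $u_0\in L^\infty(\Omega)$ with the stated property.
\begin{itemize}
\item[(a)] $M$ does not depend on $t$, and \eqref{P} has no renormalized solution, even if {\rm(R2)} is required only for $\vp\in C_c^\infty([0,T)\times\Omega)$.
\item[(b)] $M$ depends on $t$, $M,M^*\in\Delta_2$, and \eqref{P} has two different renormalized solutions.
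\end{itemize}
In both cases $C^{-1}\min\{|\xi|^2,|\xi|^{3/2}\}\le M\le C(|\xi|^2+|\xi|^3)$, so $M$ is an $N$-function also in the narrower sense of \cite{CGZ18,CGZ19b}.
\end{theo}

\subsubsection*{State of the art}

For power growth, renormalized and entropy solutions to parabolic problems go back to Blanchard and Murat \cite{BlM} and Prignet \cite{Pr}. The two notions are then equivalent \cite{DP}. In Musielak-Orlicz spaces renormalized solutions were constructed in \cite{GWWZ} under a growth condition on $M^*$, and in \cite{CGZ18} under (M). The monograph \cite{book} surveys this theory.

Later work relaxed (M) and admitted dependence on time. Under a balance condition in $(t,x)$, weak solutions were obtained in \cite{CGZ19a} and renormalized ones in \cite{CGZ19b}. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} need balance only in $x$. They prove existence for bounded data, and uniqueness if $M$ is isotropic. Integrable and measure data for exponents $p(t,x)$ are treated in \cite{BW}. Li and Zhang \cite{LZ} prove existence, uniqueness and equivalence of renormalized and entropy solutions for isotropic $M$ and strictly monotone $A$. They assume modular density of smooth functions and a monotonicity condition on $M$ in one space variable. For merely measurable exponents $1<p_-\le p(t,x)\le p_+<\infty$, weak solutions were constructed by Alkhutov and Zhikov \cite{AZ}. Zhikov and Pastukhova \cite{ZP} treat related problems by compensated compactness.

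Theorem~\ref{theo:ex} removes the balance, density and power bounds from these existence results for weak and entropy solutions. Together with Theorem~\ref{theo:cex}(a) it shows that entropy and renormalized solutions are not equivalent in general. The open question in the introduction of \cite{CGZ19b} asks whether the well-posedness theorem of that paper holds with $M,M^*\in\Delta_2$ in place of the balance condition. By Theorem~\ref{theo:cex}(b) it does not.

Our results do not contain the uniqueness theorems of \cite{CGZ19b,BGS,LZ} for time-dependent balanced $M$. We also do not know whether existence and uniqueness alone imply (D). The proof of necessity uses stability, and it uses operators with $h\ne0$.

\subsubsection*{Approximation in Musielak-Orlicz spaces}

Density of smooth functions usually serves two purposes. It allows one to test the equation with the solution, and through this it identifies the weak limit of the fluxes. We separate the two. The identification turns out to be a pointwise matter that needs no density. For testing, it is enough to approximate by functions whose gradients can be paired with weakly-$*$ convergent fluxes, that is, by elements of $V_E$. Condition (D) is thus a form of the condition under which a subspace generates a complementary system in Gossez's elliptic theory \cite{Go}. What is new is its equivalence with well-posedness of \eqref{P}.

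\subsubsection*{Our approach}

We regularize $A$ by a Yosida approximation in a weighted Hilbert space. The weight is chosen so that a prescribed countable family of non-smooth functions can be used in testing. To identify the flux we blow up the equation at a Lebesgue point and test with a truncation of $u_n-\ell$, where $\ell$ is affine. This combines the small truncations of Boccardo and Murat \cite{BoM}, the blow-up method of Fonseca and M\"uller \cite{FM}, and Minty's resolvent \cite{Mi}. The idea that concentration of energy need not obstruct the identification is present in \cite{ZP}.

The limit satisfies the truncated equation only up to an error that is small in the sense of measures. We remove the error by a version of the integration-by-parts formula of \cite{AL,CW,GWWZ,CGZ18} that tolerates it. The comparison proofs adapt \cite{BlM,B6} and the doubling of the time variable in \cite{Ot}. Necessity of (D) comes from a penalization, iterated as in the proof of the open mapping theorem. Both examples are built on Zhikov's checkerboard \cite{Zh}; see also \cite{BDS}. In the first one, finite energy bounds both the jump and the current at the singular point. In the second one, the singular point moves.

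Section~\ref{sec:pre} states the tools, which are proved in the appendices. Section~\ref{sec:con} contains the construction, Section~\ref{sec:proofs} the existence proofs, and Section~\ref{sec:sharp} the necessity of (D) and the examples.

\section{Preliminaries}\label{sec:pre}

We usually omit the variable $z$ from $M$ and $A$. Integrals with no indicated domain are taken over $\OT$. By $\Ba_r(x)$ we denote a ball. By $\omega$ we denote an even nonnegative mollifier supported in the unit ball, and by $\omega_r$ its rescaling to radius $r$.

\subsubsection*{Classes of functions}

A measurable field $\xi$ belongs to $L_M$ if $\int M(\lambda\xi)<\infty$ for some $\lambda>0$, and to $E_M$ if this holds for all $\lambda>0$. A sequence converges \emph{modularly} to $\xi\in L_M$ if $\int M(\lambda(\xi_j-\xi))\to0$ for some $\lambda>0$. The standard facts we need are listed in Lemma~\ref{lem:basic}.

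Put $e(\xi)=A(\xi)\cdot\xi+h\ge0$. By (A2) and the Fenchel-Young inequality,
\begin{equation}\label{FY}
A(\xi)\cdot(P-\xi)\le M(P/c)+h,\qquad c^2|A(\xi)\cdot P|\le e(\xi)+e(P)\qquad(\xi,P\in\R^N).
\end{equation}
If $u$ satisfies (R1) and (R3), then
\begin{equation}\label{layer}
\int_{\{l-1\le|u|\le l+1\}}\big(e(\nabla u)+h\big)\to0\qquad\text{as }l\to\infty.
\end{equation}

\subsubsection*{Auxiliary functions}

We fix even functions $\psi_l\in C_c^\infty(\R)$ with $\one_{[-l,l]}\le\psi_l\le\one_{[-l-1,l+1]}$ and $|\psi_l'|\le2$, and set $S_l(s)=\int_0^s\psi_l$. For $l\ge0$ we also fix odd $\beta_l\in\cB$ with
\[\one_{\{l\le|s|\le l+1\}}\le\beta_l'(s)\le\one_{\{l-1\le|s|\le l+2\}}.\]
Then $|\beta_l(s)|\le3\cdot\one_{\{|s|\ge l-1\}}$ and $(|s|-l-1)^+\le B_l(s)\le3|s|\one_{\{|s|\ge l-1\}}$.

\subsubsection*{Approximation}

A \emph{weight} is a function $g\in L^1(\Omega)$ with $g\ge1$. Given $w\in V_T^M$, $w_0\in L^1(\Omega)$, $\tau\in L_{M^*}$, $F\in L^1(\OT)$ and $\delta\ge0$, we consider the inequality
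\begin{equation}\label{Lam}
|\Lambda(\vp)|\le\delta\|\vp\|_\infty,\qquad\text{where}\quad\Lambda(\vp)=\int-(w-w_0)\partial_t\vp+\tau\cdot\nabla\vp-F\vp.
\end{equation}
The next lemma is proved in Appendix~\ref{app:approx}.

\begin{lem}\label{lem:approx}
Let $M=M(x,\xi)$.
\begin{itemize}
\item[(a)] Every set $\cK\subset V$ has a countable subset $\cC$ such that each $v\in\cK$ is the $L^1$-limit of a uniformly bounded sequence $v_j\in\cC$ with $\nabla v_j\to\nabla v$ modularly. There is a weight $g$ with $|\nabla v|^2/g\in L^1(\Omega)$ for all $v\in\cC$.
\item[(b)] Assume {\rm(D)}, let $g$ be the weight given by (a) for $\cK=V_E$, and let $w,w_0$ be bounded. If \eqref{Lam} holds for those $\vp\in\W_0$ with $\nabla\vp\in E_M$ and $|\nabla\vp|^2/g\in L^1$, then it holds for all $\vp\in\W_0$.
\end{itemize}
\end{lem}

\subsubsection*{Weak renormalized formulation}

We call a pair $(\beta,\vp)$ \emph{admissible} in two cases:
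\begin{itemize}
\item $\beta\in\cB$ and $\vp=\zeta(t)$ with $0\le\zeta\in C_c^\infty([0,T))$;
\item $\beta\in C^1_c(\R)$ and $\vp\in\W_0$.
\end{itemize}
The following lemma does not use (D). It is proved in Appendix~\ref{app:weak}.

\begin{lem}\label{lem:ibp}
Let $M=M(x,\xi)$, and let \eqref{Lam} hold for all $\vp\in\W_0$. Then for every admissible pair
\[\Big|\int-\big(B(w)-B(w_0)\big)\partial_t\vp+\tau\cdot\nabla(\beta(w)\vp)-F\beta(w)\vp\Big|\le2\delta\|\beta'\|_{L^1(\R)}\|\vp\|_\infty.\]
\end{lem}

For a function $u$ with flux $\sigma$ and data $f,u_0$ we write
\begin{align*}
\cE(\beta,v,\vp)&=\int-\big(B(u-v)-B(u_0-v(0))\big)\partial_t\vp+\sigma\cdot\nabla\big(\beta(u-v)\vp\big)-(f-\partial_tv)\beta(u-v)\vp,\\
\Lambda_l(\vp)&=\int-\big(S_l(u)-S_l(u_0)\big)\partial_t\vp+\psi_l(u)(\sigma\cdot\nabla\vp-f\vp).
\end{align*}
With $\sigma=A(\nabla u)$, (R2) reads $\cE(H,0,\vp)=0$ and (E) reads $\cE(\beta,v,\zeta)\le0$.

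\begin{coro}\label{cor}
Let $M=M(x,\xi)$, let $u$ satisfy {\rm(R1)} and {\rm(R3)}, and let $\sigma=A(\nabla u)$. Then $u$ is a renormalized solution if and only if there are $\delta_l\to0$ such that
\begin{equation}\label{W}
|\Lambda_l(\vp)|\le\delta_l\|\vp\|_\infty\qquad\text{for all }\vp\in\W_0,\ l\in\mathbb N.
\end{equation}
In this case $\cE(\beta,v,\vp)=0$ for all admissible pairs and all $v\in\W$.
\end{coro}

\begin{proof}
(R2) with $H=\psi_l$ and \eqref{layer} give \eqref{W}. Conversely, \eqref{W} is \eqref{Lam} for
\[w=S_l(u)-v,\quad w_0=S_l(u_0)-v(0),\quad\tau=\psi_l(u)\sigma,\quad F=\psi_l(u)f-\partial_tv.\]
For large $l$ we have $\beta(w)=\beta(u-v)$, and $\nabla(\beta(w)\vp)$ vanishes on $\{|u|>l\}$. Apply Lemma~\ref{lem:ibp} and let $l\to\infty$. This gives $\cE(\beta,v,\vp)=0$, which includes (R2).
\end{proof}

\subsubsection*{Comparison principle}

Both uniqueness statements come from the next result, proved in Appendix~\ref{app:comp}.

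\begin{prop}\label{prop:comp}
Let $M=M(x,\xi)$. Inequality \eqref{contr} holds in each of the following cases:
\begin{itemize}
\item[(a)] $u$ and $\hat u$ are renormalized solutions;
\item[(b)] $A=A(x,\xi)$, $h=0$, and $u,\hat u$ are entropy solutions satisfying {\rm(E)} for all $v\in\cK_A$.
\end{itemize}
\end{prop}

\section{The construction and convergence}\label{sec:con}

In this section $M=M(t,x,\xi)$ is arbitrary, $A$ satisfies (A1)--(A3), and $g$ is a fixed weight. A triple $(\beta,v,\vp)$ is \emph{$g$-admissible} if $(\beta,\vp)$ is admissible, $v\in\W$, and $(|\nabla v|^2+|\nabla\vp|^2)/g\in L^1(\OT)$.

\subsubsection*{Step 1. Regularized problem}

Let $0<\ve\le1$. By Minty's theorem \cite{Mi}, $\xi\mapsto\xi+\ve gA(z,\xi)$ is a homeomorphism of $\R^N$. Its inverse $J_\ve$ is a Carath\'eodory map. The Yosida approximation $A\circ J_\ve$ is monotone and Lipschitz with constant $(\ve g)^{-1}$. We set
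\[A^\ve(y)=A(J_\ve y)+\ve y/g.\]

\begin{prop}\label{prop:reg}
For square integrable data, problem \eqref{P} with $A^\ve$ in place of $A$ has a solution $u\in C([0,T];L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$ with $|\nabla u|^2/g\in L^1$ and $g|\sigma|^2\in L^1$, where $\sigma=A^\ve(\nabla u)$. It satisfies the energy equality, and $\cE(\beta,v,\vp)=0$ for all $g$-admissible triples. Any two such solutions satisfy \eqref{contr}.
\end{prop}

\begin{proof}
For $\xi=J_\ve0$ we have $\ve g|A(\xi)|^2=-A(\xi)\cdot\xi\le h$. Hence
\[g|A^\ve(y)|^2\le C_\ve\big(|y|^2/g+h\big),\qquad(A^\ve(y)-A^\ve(y'))\cdot(y-y')\ge\ve|y-y'|^2/g.\]
Let $X$ consist of those $v\in W^{1,1}_0(\Omega)$ for which $\|v\|_X^2=\int_\Omega v^2+|\nabla v|^2/g$ is finite. Since $g\in L^1$, this norm controls the $W^{1,1}$-norm. So $X$ is a separable Hilbert space, dense in $L^2(\Omega)$.

The operators $\mathcal A(t)=-\dv A^\ve(t,\cdot,\nabla\,\cdot)$ from $X$ to $X^*$ are measurable in $t$, monotone and uniformly Lipschitz. Moreover $\mathcal A(\cdot)0\in L^2(0,T;X^*)$ and $\langle\mathcal A(t)v-\mathcal A(t)0,v\rangle+\|v\|_{L^2}^2\ge\ve\|v\|_X^2$. Under these conditions the Cauchy problem has a unique solution $u\in L^2(0,T;X)\cap H^1(0,T;X^*)$, and it satisfies the energy equality \cite[Proposition~III.4.1]{Sh}.

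Now use Lemma~\ref{lem:ibp} with $\delta=0$ for the time-independent $N$-function $|\xi|^2/(2g)$, whose conjugate is $g|\eta|^2/2$. The choice $w=u-v$ gives $\cE=0$. The choice $w=u-\hat u$, with $\beta\to\one_{(0,\infty)}$ and $\zeta\to\one_{[0,t]}$, gives \eqref{contr} by monotonicity.
\end{proof}

The next definition lets us treat existence and stability together.

\begin{defi}\label{def:seq}
Let $A_n,f_n,u_{0,n}$ be as in Theorem~\ref{theo:main}(ii), and let $0<\ve_n\to0$. Functions $u_n\in L^1(\OT)$, with all $T_k(u_n)$ in $L^1(0,T;W^{1,1}_0(\Omega))$, form an \emph{approximating sequence} if there are measurable fields $\sigma_n,\xi_n,p_n,q_n$ with the following properties. First,
\begin{equation}\label{dec}
\nabla u_n=\xi_n+p_n,\quad\sigma_n=A_n(\xi_n)+q_n,\quad\sigma_n\cdot\nabla u_n=A_n(\xi_n)\cdot\xi_n+\frac{|p_n|^2/g+g|q_n|^2}{\ve_n}.
\end{equation}
Second, $\sigma_n\cdot\nabla u_n$ is integrable on each set $\{|u_n|\le k\}$. Third, the functional $\cE_n$ built from $u_n,\sigma_n,f_n,u_{0,n}$ vanishes on all $g$-admissible triples.
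\end{defi}

There are two examples.
\begin{itemize}
\item The solutions from Proposition~\ref{prop:reg} with $\ve=\ve_n=1/n$ and data $T_n(f),T_n(u_0)$. Here $A_n=A$, $\xi_n=J_\ve\nabla u_n$, $p_n=\ve gA(\xi_n)$ and $q_n=\ve\nabla u_n/g$. We call this the \emph{regularized sequence}.
\item For $M=M(x,\xi)$, renormalized solutions for $A_n,f_n,u_{0,n}$. Here $p_n=q_n=0$, and Corollary~\ref{cor} applies.
\end{itemize}
From now on $(u_n)$ is any approximating sequence, and $e_n=\sigma_n\cdot\nabla u_n+h\ge0$.

\subsubsection*{Step 2. Controlled radiation}

\begin{prop}\label{prop:rad}
There are constants $\delta_l\to0$ and $C_k$, independent of $n$, such that
\begin{gather}
\operatorname*{ess\,sup}_t\int_\Omega(|u_n(t)|-l-1)^+\le\delta_l,\qquad\int\beta_l'(u_n)e_n\le\delta_l,\qquad\int_{\{|u_n|\ge l-1\}}h\le\delta_l,\label{rad}\\
\int_{\{|u_n|\le k\}}M(c\xi_n)+M^*(cA_n(\xi_n))+\frac{|p_n|^2/g+g|q_n|^2}{\ve_n}\le\int_{\{|u_n|\le k\}}e_n\le C_k.\label{apr}
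\end{gather}
\end{prop}

\begin{proof}
From $\cE_n(\beta_l,0,\zeta)=0$ we get, for a.e.\ $t$,
\[\int_\Omega B_l(u_n(t))+\int_0^t\!\!\int_\Omega\beta_l'(u_n)e_n=\int_\Omega B_l(u_{0,n})+\int_0^t\!\!\int_\Omega f_n\beta_l(u_n)+h\beta_l'(u_n).\]
This gives \eqref{rad} with the finite numbers
\[\delta_l=3\sup_n\Big(\int_{\{|u_{0,n}|\ge l-1\}}|u_{0,n}|\,dx+\int_{\{|u_n|\ge l-1\}}(|f_n|+h)\Big).\]
The case $l=0$ bounds $u_n$ in $L^1$, so $\sup_n|\{|u_n|\ge l-1\}|\to0$. The data are uniformly integrable, hence $\delta_l\to0$. Summing over integers $0\le l\le k$ and using (A2) and \eqref{dec}, we get \eqref{apr}.
\end{proof}

\subsubsection*{Step 3. Almost everywhere limit and convergence of truncations}

We say that $\chi_n\to\chi$ is a \emph{cut-off sequence} if the $\chi_n$ are uniformly bounded, converge to $\chi$ a.e., and vanish on $\{|u_n|>k\}$ for some fixed $k$.

\begin{prop}\label{prop:conv}
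Along a subsequence, $u_n\to u$ in $L^1(\OT)$ and a.e. Moreover, there is a field $\sigma$ such that $T_k(u)\in V_T^M$ and $\sigma\one_{\{|u|\le k\}}\in L_{M^*}$ for all $k$, and for every cut-off sequence
\begin{equation}\label{weak}
\chi_n\xi_n\wto\chi\nabla u,\qquad\chi_nA_n(\xi_n)\wto\chi\sigma,\qquad\chi_n\sigma_n\wto\chi\sigma\qquad\text{in }L^1(\OT).
\end{equation}
\end{prop}

\begin{proof}
Restrict all fields to $\{|u_n|\le k\}$. By \eqref{apr} and Lemma~\ref{lem:basic}(a), $\xi_n$ and $A_n(\xi_n)$ are then uniformly integrable. By the Cauchy-Schwarz inequality, $p_n$ and $q_n$ tend to $0$ in $L^1$. In particular, $S_k(u_n)$ is bounded in $L^1(0,T;W^{1,1}_0(\Omega))$. The identity $\cE_n(\psi_k,0,\vp)=0$ gives
\begin{equation}\label{Sk}
\partial_tS_k(u_n)-\dv(\psi_k(u_n)\sigma_n)=f_n\psi_k(u_n)-\psi_k'(u_n)\sigma_n\cdot\nabla u_n\quad\text{in }\mathcal D'(\OT).
\end{equation}
So $\partial_tS_k(u_n)$ is bounded in $L^1(0,T;H^{-s}(\Omega))$ for $s>1+N/2$. Since $W^{1,1}_0(\Omega)$ embeds compactly in $L^1(\Omega)\subset H^{-s}(\Omega)$, these two bounds make $S_k(u_n)$ relatively compact in $L^1(\OT)$ \cite[Corollary~4]{Si}. By \eqref{rad}, $\|u_n-S_k(u_n)\|_{L^1}\le T\delta_{k-1}$. Hence $(u_n)$ is relatively compact, and we pass to a subsequence converging in $L^1$ and a.e.

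The gradients $\nabla T_k(u_n)$ are uniformly integrable, so $T_k(u_n)\wto T_k(u)$ in $L^1(0,T;W^{1,1}_0(\Omega))$. By a diagonal argument, $\psi_k(u_n)A_n(\xi_n)\wto\sigma^k$ in $L^1$ for all $k\in\mathbb N$. Lemma~\ref{lem:basic}(d) gives $\sigma^k=\psi_k(u)\sigma^{k'}$ for $k'>k$. Thus $\sigma^k=\psi_k(u)\sigma$ for a single field $\sigma$, and the same lemma gives \eqref{weak}. Finally, by weak lower semicontinuity,
\begin{equation}\label{lim-apr}
\int M(c\psi_k(u)\nabla u)+M^*(c\psi_k(u)\sigma)\le C_{k+1}.
\end{equation}
This proves the remaining claims.
\end{proof}

\subsubsection*{Step 4. Lower semicontinuity of the dissipation}

By Minty's theorem there is a unique measurable field $\eta$ with $\eta+A(\eta)=\nabla u+\sigma$. Put
\[\varrho=(\sigma-A(\eta))\cdot(\eta-\nabla u)=|\eta-\nabla u|^2=|\sigma-A(\eta)|^2.\]
Wherever $\varrho=0$ we have $\sigma=A(\nabla u)$.

\begin{prop}\label{prop:lsc}
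Let $P\in L_M$ with $|P|^2/g\in L^1$. Assume that for some $\gamma\in L^1(\OT)$
\begin{equation}\label{gamma}
A_n(z,\xi)\cdot(P(z)-\xi)\le\gamma(z)\qquad\text{for a.e. }z\text{ and all }n,\xi.
\end{equation}
Then for every nonnegative cut-off sequence
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\int\chi_n\sigma_n\cdot(\nabla u_n-P)\ge\int\chi\big(\sigma\cdot(\nabla u-P)+\varrho\big).
\end{equation}
This applies to every bounded $P$. In particular, $\varrho$ is integrable on each set $\{|u|\le k\}$.
\end{prop}

\begin{proof}
By \eqref{dec},
\[\sigma_n\cdot(\nabla u_n-P)\ge A_n(\xi_n)\cdot(\xi_n-P)-q_n\cdot P.\]
By \eqref{apr} and the Cauchy-Schwarz inequality, $\int\chi_nq_n\cdot P\to0$. The sets $G_R=\{|\eta|+|P|+\sup_n|A_n(\eta)|\le R\}$ increase to a set of full measure. On $G_R$ we use monotonicity in the form
\[A_n(\xi_n)\cdot(\xi_n-P)\ge A_n(\xi_n)\cdot(\eta-P)+A_n(\eta)\cdot(\xi_n-\eta).\]
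Outside $G_R$ we use \eqref{gamma}. On $G_R$ the factors $\eta-P$ and $A_n(\eta)$ are uniformly bounded, and $A_n(\eta)\to A(\eta)$ a.e. So by \eqref{weak} the left-hand side of \eqref{lsc} is at least
\[\int_{G_R}\chi\big(\sigma\cdot(\eta-P)+A(\eta)\cdot(\nabla u-\eta)\big)-\int_{\OT\setminus G_R}\chi\gamma.\]
The first integrand equals $\chi(\sigma\cdot(\nabla u-P)+\varrho)$. Since $\chi\sigma\cdot(\nabla u-P)\in L^1$ and $\varrho\ge0$, we may let $R\to\infty$.

For bounded $P$, \eqref{gamma} follows from \eqref{FY}. The last claim follows by taking $P=0$ and $\chi_n=\psi_k(u_n)$.
\end{proof}

\subsubsection*{Step 5. Identification of the limit of the fluxes}

\begin{prop}\label{prop:id}
We have $\varrho=0$, and therefore $\sigma=A(\cdot,\nabla u)$, a.e.\ in $\OT$.
\end{prop}

\begin{proof}
Fix an integer $k\ge4$ and put $w=S_k(u)$, $\tau=\psi_k(u)\sigma$ and $\varrho_k=\varrho\one_{\{|u|\le k\}}$. The functions
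\[\mu_n=|f_n|+(e_n+h+|\sigma_n|)\one_{\{|u_n|\le k+1\}}\]
are bounded in $L^1$. Along a subsequence they converge weakly-$*$ to a finite measure $\mu$ on $\OT$. Passing to the limit in \eqref{Sk}, we get
\begin{equation}\label{nu}
\partial_tw-\dv\tau=\nu\quad\text{in }\mathcal D'(\OT),\qquad|\nu|\le2\mu.
\end{equation}

\textbf{Choice of the point.} For $z_0=(t_0,x_0)$ let $I_r=(t_0-r^2,t_0+r^2)$ and $Q_r=I_r\times\Ba_r(x_0)$. The Lebesgue differentiation theorem and the weak type maximal inequality hold for these cylinders. Hence a.e.\ $z_0\in\{|u|<k-3\}$ satisfies $\mu(Q_r)=O(r^{N+2})$ and is a Lebesgue point of the integrable functions $w$, $\nabla w$, $\tau$, $\tau\cdot\nabla w$ and $\varrho_k$. Fix such a point and put $P=\nabla w(z_0)$. Since $k$ is arbitrary, it is enough to show that $\varrho(z_0)=0$. Constants below may depend on $z_0$, but not on $r$ or $n$.

\textbf{Affine approximation.} Let $a(t)=\int_\Omega w(t,x)\omega_r(x-x_0)\,dx$. Since $\omega$ is even, the Poincar\'e inequality gives
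\[\int_{Q_r}|w-a(t)-P\cdot(x-x_0)|\le Cr\int_{Q_r}|\nabla w-P|=o(r^{N+3}).\]
By \eqref{nu} and $\int\nabla\omega_r\,dx=0$, the variation of $a$ on $I_r$ is at most
\[Cr^{-N-1}\int_{Q_r}|\tau-\tau(z_0)|+Cr^{-N}\mu(Q_r)=o(r).\]
Let $a_r$ be the mean of $a$ over $I_r$. Put $\ell_r(x)=a_r+P\cdot(x-x_0)$ and $Y_r=(w-\ell_r)/r$. Then
\begin{equation}\label{Y}
\int_{Q_r}|Y_r|=o(r^{N+2}).
\end{equation}
Also $a_r\to w(z_0)=u(z_0)$, so $|\ell_r|\le k-2$ on $\Ba_r(x_0)$ for small $r$.

\textbf{Testing.} Fix a smooth $\vartheta\in\cB$ with $\vartheta'\le1$, $\vartheta'(0)=1$ and $\supp\vartheta'\subset[-1,1]$. For $r\le1$ let $\beta^r(s)=r\vartheta(s/r)\psi_1(s)$, with primitive $B^r$. Then $\beta^r$ is supported in $[-2,2]$, and
\[|\beta^r(s)|\le\min\{|s|,r\},\qquad|B^r(s)|\le r|s|,\qquad|(\beta^r)'(s)-\vartheta'(s/r)|\le2r\one_{[-2,2]}(s).\]
Fix $\phi\in C_c^\infty((-1,1)\times\Ba_1(0))$ with $0\le\phi\le1$ and $\phi\not\equiv0$. Let $\vp_r(t,x)=\phi((t-t_0)/r^2,(x-x_0)/r)$, and choose $v\in C_c^\infty(\Omega)$ equal to $\ell_r$ on $\Ba_r(x_0)$. On $Q_r$, the inequality $|u_n-\ell_r|\le2$ implies $|u_n|\le k$. So $\cE_n(\beta^r,v,\vp_r)=0$ yields
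\[\int\vp_r\,\vartheta'\Big(\frac{u_n-\ell_r}r\Big)\sigma_n\cdot(\nabla u_n-P)\le\int B^r(u_n-\ell_r)\partial_t\vp_r-\int\beta^r(u_n-\ell_r)\sigma_n\cdot\nabla\vp_r+Cr\int\vp_r\mu_n.\]
Let $n\to\infty$ with $r$ fixed, using \eqref{lsc} on the left and \eqref{weak} on the right.

In the limit we may replace $u,\sigma,\varrho$ by $w,\tau,\varrho_k$. Indeed, they agree where $|u|\le k$. Where $|u|>k$, the numbers $u-\ell_r$ and $w-\ell_r$ have the same sign and modulus at least $2$. With $G=\tau\cdot(\nabla w-P)+\varrho_k$ we obtain
\begin{equation}\label{blow}
\int\vp_r\vartheta'(Y_r)G\le C\int_{Q_r}\big(|Y_r|+|\tau|\min\{|Y_r|,1\}\big)+Cr\mu(Q_r).
\end{equation}

\textbf{Conclusion.} We have $|\tau|\min\{|Y_r|,1\}\le|\tau-\tau(z_0)|+|\tau(z_0)||Y_r|$. So by \eqref{Y} the right-hand side of \eqref{blow} is $o(r^{N+2})$. Next, $z_0$ is a Lebesgue point of $G$, $G(z_0)=\varrho(z_0)$, and
\[|\vartheta'(Y_r)G-G(z_0)|\le|G-G(z_0)|+C|Y_r|.\]
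Hence the left-hand side of \eqref{blow} equals $r^{N+2}\big(\varrho(z_0)\|\phi\|_{L^1}+o(1)\big)$. It follows that $\varrho(z_0)=0$.
\end{proof}

\subsubsection*{Step 6. Passage to the limit}

\begin{prop}\label{prop:limit}
Every approximating sequence is relatively compact in $L^1(\OT)$. Each cluster point $u$ is an entropy solution to \eqref{P}, and it has the following properties.
\begin{itemize}
\item[(a)] {\rm(E)} holds for every $v\in\W$ such that $|\nabla v|^2/g\in L^1$ and $P=\nabla v$ satisfies \eqref{gamma} with some $\gamma\in L^1$.
\item[(b)] $|\Lambda_l(\vp)|\le4\delta_l\|\vp\|_\infty$ for all $\vp\in\W_0$ with $\nabla\vp\in E_M$ and $|\nabla\vp|^2/g\in L^1$.
\end{itemize}
\end{prop}

\begin{proof}
The preceding steps apply to every subsequence. (R1) follows from Propositions~\ref{prop:conv} and~\ref{prop:id}, since $M^*(cA(0))\le h$. By \eqref{rad} and \eqref{lsc} with $P=0$ we have $\int\beta_l'(u)e(\nabla u)\le\delta_l$, which gives (R3).

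For (a), pass to the limit in $\cE_n(\beta,v,\zeta)=0$. Use \eqref{lsc} with $\chi_n=\zeta\beta'(u_n-v)$ for the flux term. The other terms converge because $u_n\to u$ in $L^1$ and a.e. In particular (E) holds for smooth $v$.

For (b), the identity $\cE_n(\psi_l,0,\vp)=0$ and \eqref{rad} give
\[\Big|\int-\big(S_l(u_n)-S_l(u_{0,n})\big)\partial_t\vp+\psi_l(u_n)(\sigma_n\cdot\nabla\vp-f_n\vp)\Big|\le4\delta_l\|\vp\|_\infty.\]
The part of the flux term containing $q_n$ tends to zero by \eqref{apr}. The part containing $A_n(\xi_n)$ converges by \eqref{weak} and Lemma~\ref{lem:basic}(c).
\end{proof}

\section{The proofs of existence and well-posedness}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (i)$\Rightarrow$(ii)]
Let $g$ be the weight from Lemma~\ref{lem:approx}(b), and let $u$ be a cluster point of an approximating sequence. By Proposition~\ref{prop:limit}(b) and Lemma~\ref{lem:approx}(b), $u$ satisfies \eqref{W}. By Corollary~\ref{cor} it is a renormalized solution. Applied to the regularized sequence, this proves existence. Proposition~\ref{prop:comp}(a) gives \eqref{contr} and uniqueness.

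The renormalized solutions for $A_n,f_n,u_{0,n}$ also form an approximating sequence. It is relatively compact and its only cluster point is $u$. This proves stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ex}]
Take $g=1$, and let $\Sigma_n(f,u_0)$ be the $n$-th term of the regularized sequence. Since $(T_n(s)-T_n(s'))^+\le(s-s')^+$, the maps $\Sigma_n$ satisfy \eqref{contr}. They are therefore uniformly Lipschitz from the separable space $L^1(\OT)\times L^1(\Omega)$ to $L^1(\OT)$. By Proposition~\ref{prop:limit} they are pointwise relatively compact. Hence one subsequence converges for all data. The limits are entropy solutions and satisfy \eqref{contr}.

For square integrable data, the energy equality bounds $u_n$ in $L^\infty(0,T;L^2(\Omega))$ and $e_n$ in $L^1(\OT)$. So the constants in \eqref{lim-apr} can be taken independent of $k$. Letting $k\to\infty$ gives $u\in V_T^M$ and $A(\nabla u)\in L_{M^*}$. The weak formulation follows from Proposition~\ref{prop:limit}(b) as $l\to\infty$.
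\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:var}]
Let $v\in\cK_A$, $P=\nabla v$ and $0<\theta<1$. We claim that $\theta P$ satisfies \eqref{gamma} with $A_n=A$. Since $h=0$,
\[A(\xi)\cdot(\theta P-\xi)\le\theta A(\xi)\cdot(P-\xi)-(1-\theta)M(c\xi).\]
We bound the right-hand side by an integrable function in each of the three cases.

If $M$ is isotropic, (A2) gives $A(\xi)\cdot\xi\ge c^2|A(\xi)||\xi|$. Hence $A(\xi)\cdot(P-\xi)\le0$ for $|\xi|\ge|P|/c^2$. For the remaining $\xi$, monotonicity gives $A(\xi)\cdot(P-\xi)\le A(P)\cdot(P-\xi)\le2c^{-4}A(P)\cdot P$.

If $A=\nabla_\xi\Phi$, then $\Phi$ is convex and has its minimum at $0$. So $A(\xi)\cdot(P-\xi)\le\Phi(P)-\Phi(0)\le A(P)\cdot P$.

If $M^*\in\Delta_2$, then $A(P)\in E_{M^*}$. Monotonicity and the Fenchel-Young inequality give the bound $A(P)\cdot P+M^*\big(A(P)/(c-c\theta)\big)$. This proves the claim.

Take $\cC$ and $g$ from Lemma~\ref{lem:approx}(a) for $\cK=\cK_A$. By Proposition~\ref{prop:limit}(a), a cluster point of the regularized sequence is an entropy solution that satisfies (E) for $\theta v$ whenever $v\in\cC$ and $0<\theta<1$. By Lemma~\ref{lem:basic}(b), $\cE(\beta,\cdot,\zeta)$ is continuous along uniformly bounded sequences in $V$ that converge in $L^1$ and have modularly convergent gradients. So (E) holds on $\cC$, and then on $\cK_A$.

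Uniqueness and \eqref{contr} follow from Proposition~\ref{prop:comp}(b). By Corollary~\ref{cor} a renormalized solution satisfies (E) for all $v\in\W$, which gives the last assertion.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsubsection*{Necessity of condition (D)}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (ii)$\Rightarrow$(i)]
We first show that stability allows us to double the scale at which the modular is finite.

\textbf{Claim.} \emph{Let $v\in V$, $|v|\le k$, $\int_\Omega M(\lambda\nabla v)<\infty$ and $\ve>0$. Then there is $v'\in V$ with}
\[|v'|\le k,\qquad\int_\Omega M(2\lambda\nabla v')<\infty,\qquad\int_\Omega M\big(\tfrac\lambda4\nabla(v'-v)\big)\le\ve.\]

Let $\Phi(x,\cdot)=M(x,\cdot)*\omega$. This function is smooth, convex and even in $\xi$. It satisfies $M(\xi)\le\Phi(\xi)\le M(2\xi)+m_2$, with $m_2\in L^1(\Omega)$ as in Lemma~\ref{lem:basic}(a). Hence $h_0=\Phi(\lambda\nabla v/2)$ is integrable. Choose a convex nondecreasing $\Gamma\in C^1(\R)$ with $(s-1)^+\le\Gamma(s)\le s^+$, and set
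\[\Psi(\xi)=\Gamma\big(\Phi(\lambda\xi/2)-h_0\big),\quad\Psi_n(\xi)=\Psi(\xi)+\tfrac1n\Phi(2\lambda\xi),\quad A=\nabla_\xi\Psi,\quad A_n=\nabla_\xi\Psi_n.\]
The potentials are convex, and
\begin{equation}\label{Psi}
M(\lambda\xi/2)-h_0-1\le\Psi(\xi)\le\Psi_n(\xi)\le M(5\lambda\xi)+2m_2.
\end{equation}
Therefore
\[A_n(\xi)\cdot\xi=\Psi_n(\xi)+\Psi_n^*(A_n(\xi))\ge M(\lambda\xi/2)+M^*\big(A_n(\xi)/(5\lambda)\big)-h_0-1-2m_2,\]
and the same holds for $A$. So $A$ and $A_n$ satisfy (A1)--(A3) with common $c,h$, and $A_n\to A$ pointwise.

The nonnegative function $\Psi$ vanishes at $0$ and at $\nabla v$, so $A(0)=A(\nabla v)=0$. Thus $u(t)\equiv v$ is the renormalized solution for $A$ with $f=0$ and $u_0=v$. By (ii), the solutions $u_n$ for $A_n$ with the same data converge to $v$ in $L^1(\OT)$. Choose $\beta\in\cB$ with $\beta'=1$ on $[-k,k]$, and $\zeta$ equal to $1$ on $[0,T/2]$. By Corollary~\ref{cor},
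\[\int\zeta\beta'(u_n)A_n(\nabla u_n)\cdot\nabla u_n=\int\big(B(u_n)-B(v)\big)\zeta'\to0.\]
By convexity, $A_n(\xi)\cdot\xi\ge\Psi(\xi)+\frac1n(\Phi(2\lambda\xi)-\Phi(0))$, and both terms are nonnegative. Put $v_n=\frac2T\int_0^{T/2}T_k(u_n)\,dt\in V$. Using Jensen's inequality, we get
\[|v_n|\le k,\qquad v_n\to v\text{ in }L^1(\Omega),\qquad\int_\Omega\Psi(\nabla v_n)\to0,\qquad\int_\Omega M(2\lambda\nabla v_n)<\infty.\]
By \eqref{Psi} and Lemma~\ref{lem:basic}(a), $\nabla v_n\wto\nabla v$ in $L^1$. The four properties are preserved by convex combinations of tails of the sequence. So by Mazur's lemma we may assume that $\nabla v_n\to\nabla v$ in $L^1$. By \eqref{Psi}, $M(\lambda\nabla v_n/2)$ is uniformly integrable. Convexity and Vitali's theorem now give $\int_\Omega M(\frac\lambda4\nabla(v_n-v))\to0$. The claim is proved.

\textbf{Iteration.} Let $v^0\in V$ with $\int_\Omega M(\lambda\nabla v^0)<\infty$, let $\ve>0$, and put $\lambda_j=2^j\lambda$. The claim yields uniformly bounded $v^j\in V$ with
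\[\int_\Omega M(\lambda_j\nabla v^j)<\infty,\qquad\int_\Omega M\big(\tfrac{\lambda_j}4\nabla(v^{j+1}-v^j)\big)\le\ve.\]
Since $|\xi|\le M(\xi)+m_1^*$, we have $\|\nabla(v^{j+1}-v^j)\|_{L^1}\le C2^{-j}$. So $v^j$ converges in $W^{1,1}_0(\Omega)$ to a bounded function $v^\infty$. For every $i\ge0$,
\[\tfrac{\lambda_i}8\nabla(v^\infty-v^i)=\sum_{j\ge i}2^{i-j-1}\cdot\tfrac{\lambda_j}4\nabla(v^{j+1}-v^j).\]
The weights $2^{i-j-1}$ sum to one. By convexity and Fatou's lemma, $\int_\Omega M(\frac{\lambda_i}8\nabla(v^\infty-v^i))\le\ve$. Hence $\int_\Omega M(\frac{\lambda_i}{16}\nabla v^\infty)<\infty$ for all $i$, that is, $v^\infty\in V_E$. The case $i=0$ reads $\int_\Omega M(\frac\lambda8\nabla(v^\infty-v^0))\le\ve$. This proves (D).
\end{proof}

\subsubsection*{A checkerboard}

Let $\Omega=\Ba_2((0,1))\subset\R^2$, and let $(r,\theta)$ be polar coordinates about the origin. Define a $2\pi$-periodic function $U\in C^2(\R)$ and a step function $j$ by
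\[U(0)=1,\qquad U'(\theta)=-\tfrac8\pi\operatorname{sgn}(\sin\theta)\,\big(\min\{\cos2\theta,0\}\big)^2,\qquad j=U\one_{\{\cos2\theta>0\}}.\]
Then $U=j=1$ for $|\theta|<\pi/4$, and $U=j=-1$ for $|\theta-\pi|<\pi/4$. Moreover,
\[\int_0^{2\pi}j=0,\qquad\int_0^{2\pi}jU=\pi,\qquad\int_0^{2\pi}|U'|=4,\qquad|U''|\le C|U'|^{1/2}.\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put $\kappa(r)=\chi(2r)$ and
\[\sigma_0(x)=\kappa(r)j(\theta)\,x/r^2.\]
Both examples use a flux $\sigma_*=\sigma_0+\sigma_1$, where $\sigma_1$ is $C^1$ away from the origin, vanishes for $r\ge3/4$, and satisfies
\begin{equation}\label{s1}
|\sigma_1|\le Cr^{-1/2},\qquad|\nabla\sigma_1|\le Cr^{-3/2}.
\end{equation}
Let $f_*=-\kappa'j/r-\dv\sigma_1\in L^1(\Omega)$. Let $v\in W^{1,1}(\Omega)$ be bounded, with $\sigma_0\cdot\nabla v$ and $\sigma_1\cdot\nabla v$ integrable. Integrating by parts outside a small disc, we get
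\begin{equation}\label{jump}
\int_\Omega f_*v-\int_\Omega\sigma_*\cdot\nabla v=[v]:=\lim_{r\to0}\int_0^{2\pi}j(\theta)v(r,\theta)\,d\theta.
\end{equation}
For smooth $v$ we have $[v]=0$, so $-\dv\sigma_*=f_*$ in $\mathcal D'(\Omega)$.

\subsubsection*{Non-existence}

\begin{proof}[Proof of Theorem~\ref{theo:cex}(a)]
Let $u_*=U(\theta)\chi(r)(1+\sqrt r)$ and $M(x,\xi)=\int_0^{|\xi|}a(x,s)\,ds$, where
\[a(x,s)=s(1+s^2)^{-1/4}+\kappa|j|\min\{4s^2,1/r\}+(s-|\nabla u_*|)^+.\]
The function $a$ is strictly increasing in $s$, and $s(1+s^2)^{-1/4}\le a\le2s+4s^2$. The field $A=\nabla_\xi M$ satisfies (A2) with $c=1$ and $h=0$.

Where $\kappa j\ne0$ we have $\nabla u_*=jx/(2r^{3/2})$. Hence
\[A(\nabla u_*)=\sigma_0+\sigma_1=\sigma_*,\qquad\sigma_1=(1+|\nabla u_*|^2)^{-1/4}\nabla u_*.\]
For $r<1/2$ we have $|U'|/r\le|\nabla u_*|\le|U'|/r+Cr^{-1/2}$ and $|\nabla^2u_*|\le C(|U'|^{1/2}r^{-2}+r^{-3/2})$. This gives \eqref{s1}. Also $\sigma_*\cdot\nabla u_*\le Cr^{-3/2}$, so $u_*\in V$ and $\sigma_*\in L_{M^*}$.

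We take $f=f_*$ and $u_0=u_*$. The stationary function $u_*$ violates (R2) for smooth $\vp$. Indeed, take $H(s)=s$ on $[-2,2]$ and $\vp=\zeta(t)\vp_0(x)$, with $\vp_0=1$ on $\supp u_*$. By \eqref{jump}, (R2) would force $[u_*]=0$, whereas $[u_*]=\pi$. It remains to show that any solution must equal $u_*$.

\textbf{An inequality at fixed time.} Let $w\in V$ and $\tau\in L_{M^*}(\Omega)$ satisfy $\dv\tau\in L^1(\Omega)$ and
\begin{equation}\label{constr}
|\nabla w|\le|\nabla u_*|+G,\qquad|\tau|\le|\sigma_0|+G\qquad\text{with }G\in L^2.
\end{equation}
Put $y=w-u_*$ and $\Sigma=\tau-\sigma_*$. We claim that for all $\beta\in\cB$
\begin{equation}\label{ell}
\int_\Omega\Sigma\cdot\nabla\beta(y)+\beta(y)\dv\Sigma\le0.
\end{equation}
Let $L=\log(1/\ve)$. Let $\eta_\ve(r)$ be $0$ for $r<\ve^2$, $1$ for $r>\ve$, and $L^{-1}\log(r/\ve^2)$ in between. Away from the origin $\nabla y$ and $\Sigma$ are square integrable, so
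\begin{equation}\label{logav}
\int_\Omega\eta_\ve\big(\Sigma\cdot\nabla\beta(y)+\beta(y)\dv\Sigma\big)=-\frac1L\int_{\ve^2}^\ve I(r)\frac{dr}r,\qquad I(r)=\int_0^{2\pi}\beta(y)\,x\cdot\Sigma\,d\theta.
\end{equation}
Enlarging $G$, we may assume that $|\sigma_1|\le G$ and $|\nabla w|\le|U'|/r+G$ for $r<1/4$. Put $\gamma(r)=\int_0^{2\pi}rG\,d\theta$. Then $\int_0^{1/4}\gamma^2\,dr/r<\infty$.

For a.e.\ $r<1/4$ the variation of $w$ on the circle of radius $r$ is at most $4+\gamma$. So there is a number $m=m(r)$ with $|w-m|\le1+\gamma$ on that circle. Where $j\ne0$ this gives $j(y-m)\le\gamma$, and hence $j(\beta(y)-\beta(m))\le\|\beta'\|_\infty\gamma$. By \eqref{constr} we can also write $x\cdot\Sigma=-\alpha j+E$ with $0\le\alpha\le2$ and $|E|\le2rG$. Therefore
\[\int_0^{2\pi}(\beta(y)-\beta(m))\,x\cdot\Sigma\,d\theta\ge-C\gamma(r).\]
Moreover, $\int_0^{2\pi}x\cdot\Sigma\,d\theta=\int_{\Ba_r(0)}\dv\Sigma$ for a.e.\ $r$, and this tends to $0$. Thus $I(r)\ge-C\gamma(r)-o(1)$. By the Cauchy-Schwarz inequality, $L^{-1}\int_{\ve^2}^\ve\gamma\,dr/r\to0$. Letting $\ve\to0$ in \eqref{logav} proves \eqref{ell}.

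\textbf{Conclusion.} Let $u$ satisfy (R1), (R3), and (R2) for smooth $\vp$. For $l\ge2$ put
\[w=S_l(u),\qquad\tau=\psi_l(u)A(\nabla u),\qquad F_l=f\psi_l(u)-\psi_l'(u)A(\nabla u)\cdot\nabla u.\]
Extend these functions to $-1<t<0$ by $u_*$, $\sigma_*$ and $f$. By (R2), $\partial_tw-\dv\tau=F_l$ on $(-1,T)\times\Omega$. By (R3), $F_l\to f$ in $L^1$. The squares of the first and third terms of $a(x,s)$ are at most $sa(x,s)$. So (R1) gives \eqref{constr} with $G\in L^2((-1,T)\times\Omega)$.

Let $w_d,\tau_d$ be the averages of $w,\tau$ over $(t-d,t)$. For a.e.\ $t$ they satisfy the hypotheses of \eqref{ell}, and $w_d(0)=u_*$. Integrating \eqref{ell} in time gives
\[\int_\Omega B(w_d(t)-u_*)+\int_0^t\!\!\int_\Omega(\tau_d-\sigma_*)\cdot\nabla\beta(w_d-u_*)\le\|\beta\|_\infty\|F_l-f\|_{L^1}.\]
Let $d\to0$, using Lemma~\ref{lem:basic}(b),(e). For large $l$ the second integrand becomes
\[\beta'(u-u_*)\big(A(\nabla u)-A(\nabla u_*)\big)\cdot\nabla(u-u_*)\ge0.\]
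Letting $l\to\infty$, we get $\int_\Omega B(u(t)-u_*)=0$ for a.e.\ $t$. With $\beta=\beta_0$ this gives $u=u_*$, which is impossible.
\end{proof}

\subsubsection*{Non-uniqueness}

\begin{proof}[Proof of Theorem~\ref{theo:cex}(b)]
We denote points of the rotating frame by $y$, with polar coordinates $(r,\theta)$. Let $M_0(y,\xi)=\int_0^{|\xi|}a_0(y,s)\,ds$, where
\[a_0(y,s)=s(1+s^2)^{-1/4}+4\kappa|j|s^2+rs.\]
Since $\frac12\le s\,\partial_sa_0/a_0\le2$, both $M_0$ and $M_0^*$ satisfy $\Delta_2$, uniformly in $y$. Let $R_t$ be the rotation of $\Omega$ about its centre by the angle $t$, so that $R_t0=(\sin t,1-\cos t)$. We set
\[M(t,x,\xi)=M_0(R_{-t}x,\xi),\qquad A=\nabla_\xi M,\qquad A_0=\nabla_\xi M_0.\]
Then $M\le A\cdot\xi$ and $M^*(A)\le2M$, so $A$ also satisfies the assumptions made in \cite{CGZ19b}.

\textbf{The rotating frame.} Let $\xi^\perp=(-\xi_2,\xi_1)$, $Z(y)=|y|^2/2-y_2$ and $b=(\nabla Z)^\perp$. Put
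\[\tilde A(y,\xi)=A_0(y,\xi)-Z(y)\xi^\perp.\]
This field is monotone, and $\tilde A\cdot\xi=A_0\cdot\xi=M_0+M_0^*(A_0)$. Since $|Z|\le3r$ and $M_0\ge r|\xi|^2/2$, we have $M_0^*(Z\xi^\perp/3)\le M_0(\xi)$. So $\tilde A$ satisfies (A2) for $M_0$, with $c=1/6$ and $h=0$.

For bounded $w,v\in W^{1,1}_0(\Omega)$ with gradients in $L_{M_0}$ we have
\begin{equation}\label{drift}
\int_\Omega w\,b\cdot\nabla v=-\int_\Omega Z(\nabla w)^\perp\cdot\nabla v.
\end{equation}
Indeed, both integrands are integrable, and $w,v$ are in $H^1$ away from the origin. Let $\eta$ vanish on $\Ba_\ve(0)$ and equal $1$ outside $\Ba_{2\ve}(0)$, with $|\nabla\eta|\le2/\ve$. Then $\int_\Omega(\nabla(\eta Zw))^\perp\cdot\nabla v=0$. As $|Z\nabla\eta|\le C$, we may let $\ve\to0$.

For a function $\vp$ on $\OT$ write $\tilde\vp(t,y)=\vp(t,R_ty)$. If $\vp\in\W_0$, then $\tilde\vp\in V_T^{M_0}\cap L^\infty$ and $\partial_t\tilde\vp=(\partial_t\vp)^\sim+b\cdot\nabla\tilde\vp\in L^1$. Conditions (R1) and (R3) for $u,A,M$ are equivalent to those for $\tilde u,\tilde A,M_0$. Change variables in (R2) and apply \eqref{drift} with $w=\int_0^{\tilde u}H$ and $v=\tilde\vp$. This shows that
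\begin{equation}\label{equiv}
\text{the identity in (R2) holds for }(u,A,f,\vp)\iff\text{it holds for }(\tilde u,\tilde A,\tilde f,\tilde\vp).
\end{equation}

Now let $u_*=U(\theta)\chi(r)\sqrt r$. As before, $\tilde A(\nabla u_*)=\sigma_0+\sigma_1$. Estimate \eqref{s1} holds because $|\nabla u_*|\le Cr^{-1/2}$ and $|\nabla^2u_*|\le Cr^{-3/2}$. Since $A_0(\nabla u_*)\cdot\nabla u_*\in L^1$ and $|\sigma_0|\le|A_0(\nabla u_*)|$, we have $\nabla u_*\in L_{M_0}$ and $\sigma_0,\sigma_1\in L_{M_0^*}$. We take $u_0=u_*$, and $f$ such that $\tilde f=f_*$.

\textbf{The first solution.} As $M_0\in\Delta_2$, Theorem~\ref{theo:main} gives a renormalized solution $\tilde u^1$ for $\tilde A,f_*,u_*$. By Steklov averaging and Lemma~\ref{lem:basic}(e), (R2) extends to bounded test functions in $V_T^{M_0}$ that vanish near $T$ and have time derivative in $L^1$. By \eqref{equiv}, $u^1(t,x)=\tilde u^1(t,R_{-t}x)$ is a renormalized solution to \eqref{P}.

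\textbf{The second solution.} Let $u^2(t,x)=u_*(R_{-t}x)$. It satisfies (R1) and (R3). Since $u_*$ is continuous and $u_*(0)=0$, we have $[H(u_*)\tilde\vp(t)]=H(0)[\tilde\vp(t)]$. By \eqref{jump} and \eqref{equiv}, (R2) follows once we show that $[\tilde\vp(t)]=0$ for a.e.\ $t$, for every $\vp\in\W_0$.

For a.e.\ $t$ the gradient of $\tilde\vp(t)$ is in $L^3$ on the sectors $C_\pm=\{r<1/4,\ j=\pm1\}$. By Morrey's embedding, $\tilde\vp(t)$ has limits $\vp_\pm(t)$ at the origin within $C_\pm$, and $[\tilde\vp(t)]=\frac\pi2(\vp_+(t)-\vp_-(t))$. For small $s>0$ the discs $D_{\pm s}=\Ba_{s/4}(R_{\pm s}0)$ lie in $C_\pm$. Let $m_\pm^s(t)$ be the means of $\tilde\vp(t)$ over them. By dominated convergence, $m^s_\pm\to\vp_\pm$ in $L^1(0,T)$. Since $R_tD_s=R_{t+2s}D_{-s}$,
\[|m^s_+(t)-m^s_-(t+2s)|\le2s\|\partial_t\vp\|_\infty.\]
Letting $s\to0$ gives $\vp_+=\vp_-$ a.e. So $u^2$ is a renormalized solution to \eqref{P}.

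\textbf{The solutions differ.} The function $v=\kappa(r)U(\theta)$ has gradient in $L_{M_0}$, and $[v]=\pi$. Take $H=1$ on the range of $u_*$. By \eqref{jump}, $u_*$ violates (R2) for $\tilde A$ with the test function $\zeta(t)v(y)$. Since $\tilde u^1$ satisfies it, $u^1\ne u^2$.
\end{proof}

\appendix
\section*{Appendices}

\section{Basics}

\begin{defi}\label{def:N}
We call $M:\OT\times\R^N\to[0,\infty)$ an \emph{$N$-function} if it is measurable in $z$, convex and even in $\xi$, $M(z,0)=0$, and
\[M(\cdot,\xi),\ M^*(\cdot,\xi)\in L^1(\OT)\quad\text{for all }\xi,\qquad\text{where }M^*(z,\eta)=\sup_\xi\big(\xi\cdot\eta-M(z,\xi)\big).\]
It is \emph{isotropic} if it depends on $\xi$ only through $|\xi|$. We write $M\in\Delta_2$ if $M(z,2\xi)\le CM(z,\xi)+m(z)$ for some constant $C$ and some $m\in L^1$.
\end{defi}

This includes the functions used in \cite{CGZ18,CGZ19b,BGS}. Integrability of $M(\cdot,\xi)$ is assumed there (in \cite{CGZ18} it is part of (M)), and uniform superlinearity of $M$ makes $M^*$ bounded on bounded sets.

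\begin{lem}\label{lem:basic}
The following statements hold, also with $M$ and $M^*$ interchanged.
\begin{itemize}
\item[(a)] The functions $m_R=\sup_{|\xi|\le R}M(\xi)$ and $m_R^*=\sup_{|\xi|\le R}M^*(\xi)$ are integrable. If $\sup_j\int M(\lambda\xi_j)<\infty$ for some $\lambda>0$, then $(\xi_j)$ is uniformly integrable. The map $\xi\mapsto\int M(\xi)$ is weakly lower semicontinuous on $L^1$.
\item[(b)] Let $\xi_j,\xi\in L_M$. Then $\xi_j\to\xi$ modularly if and only if $\xi_j\to\xi$ in measure and $(M(\lambda\xi_j))$ is uniformly integrable for some $\lambda>0$. If also $\tau_j\to\tau$ modularly in $L_{M^*}$, then $\tau_j\cdot\xi_j\to\tau\cdot\xi$ in $L^1$.
\item[(c)] If $\tau_j\wto\tau$ in $L^1$, $\sup_j\int M^*(c\tau_j)<\infty$ and $P\in E_M$, then $\int\tau_j\cdot P\to\int\tau\cdot P$.
\item[(d)] If $G_j\wto G$ in $L^1$ and $\chi_j\to\chi$ boundedly a.e., then $\chi_jG_j\wto\chi G$ in $L^1$.
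\item[(e)] Let $M=M(x,\xi)$. Let $\Pi_d$ be averages in time with respect to probability kernels, such that $\Pi_dG\to G$ in $L^1$ for all integrable $G$. Then $\Pi_d\xi\to\xi$ modularly for every $\xi\in L_M$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A convex function on a cube attains its maximum at a vertex, so $m_R,m_R^*\in L^1$. Uniform integrability follows from $R|\xi|\le M(\xi)+m_R^*$. Semicontinuity follows from convexity and Fatou's lemma.

(b) Use convexity, Vitali's theorem and $\lambda^2|\tau_j\cdot\xi_j|\le M(\lambda\xi_j)+M^*(\lambda\tau_j)$.

(c) On $\{|P|\le R\}$ use weak convergence. Elsewhere use $|\tau_j\cdot P|\le\ve M^*(c\tau_j)+\ve M(P/(c\ve))$. Let $R\to\infty$ and then $\ve\to0$.

(d) Use Egorov's theorem and the uniform integrability of $(G_j)$.

(e) By Jensen's inequality $M(\lambda\Pi_d\xi)\le\Pi_dM(\lambda\xi)$. For small $\lambda$ the right-hand side converges in $L^1$, so (b) applies.
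\end{proof}

\section{Approximation}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
(a) The set $\cK$ is the union of the sets $\cK_m=\{v\in\cK:|v|\le m,\ \int_\Omega M(\nabla v/m)<\infty\}$, $m\in\mathbb N$. The map $v\mapsto(v,\nabla v,M(\nabla v/m))$ sends $\cK_m$ into the separable space $L^1(\Omega)^{N+2}$. Choose a countable subset of $\cK_m$ whose image is dense in the image of $\cK_m$. Let $\cC=\{v_i\}$ be the union of these subsets. By Lemma~\ref{lem:basic}(b) it has the required property. The weight
\[g=1+\sum_i2^{-i}\frac{|\nabla v_i|}{1+\|\nabla v_i\|_{L^1}}\]
satisfies $|\nabla v_i|\le C_ig$, so $|\nabla v_i|^2/g\le C_i^2g\in L^1$.

(b) Let $\mathcal Y$ be the space of $\vp\in\W_0$ with $\nabla\vp\in E_M$ and $|\nabla\vp|^2/g\in L^1$. We show that $\mathcal Y$ is dense in $\W_0$ for the norm
\[\|\vp\|_\tau=\int|\vp|+|\partial_t\vp|+|\tau\cdot\nabla\vp|.\]
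Let $\zeta(t)$ be Lipschitz and vanish near $T$. Then $\zeta v\in\mathcal Y$ for $v\in\cC$. By (a) and Lemma~\ref{lem:basic}(b), the closure of $\mathcal Y$ contains $\zeta v$ for all $v\in V_E$. By (D) and the Poincar\'e inequality in $W^{1,1}_0$, it contains $\zeta v$ for all $v\in V$.

Given $\vp\in\W_0$, extended by zero for $t>T$, put
\[\Pi_d\vp(t)=\sum_{i\ge0}\big(1-|t/d-i|\big)^+\,\frac1d\int_{id}^{(i+1)d}\vp(s)\,ds.\]
By Jensen's inequality, for small $d$ this is a finite sum of such products. On each interval $(id,(i+1)d)$ the derivative $\partial_t\Pi_d\vp$ equals the mean of $(\vp(\cdot+d)-\vp)/d$, so it converges to $\partial_t\vp$ in $L^1$. By Lemma~\ref{lem:basic}(e), $\nabla\Pi_d\vp\to\nabla\vp$ modularly. Thus $\|\Pi_d\vp-\vp\|_\tau\to0$, which proves the density.

Now let $\vp_j\in\mathcal Y$ converge to $\vp$ in this norm, and let $L>\|\vp\|_\infty$. Then $T_L(\vp_j)\in\mathcal Y$. Since $|\{|\vp_j|\ge L\}|\to0$, also $\|T_L(\vp_j)-\vp\|_\tau\to0$. Hence $|\Lambda(\vp)|=\lim_j|\Lambda(T_L(\vp_j))|\le\delta L$. Let $L\downarrow\|\vp\|_\infty$.
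\end{proof}

\section{Weak formulation}\label{app:weak}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
Let $I(\beta,\vp)$ be the integral to be estimated. It is bilinear in $(\beta,\vp)$. For a pair of the second kind write $\vp=\vp^+-\vp^-$ and $\beta(s)=\int_{-\infty}^s(\beta')^+-\int_{-\infty}^s(\beta')^-$. It is then enough to prove
\[|I(\beta,\vp)|\le\delta\|\beta\|_\infty\|\vp\|_\infty\]
in the following situation: $\vp\ge0$, $\beta\in C^1$ is nondecreasing with $\beta'$ compactly supported, and either $\vp\in\W_0$, or $\vp=\zeta(t)$ and $\beta(0)=0$. In both cases $\phi=\beta(w)\vp$ belongs to $V_T^M\cap L^\infty$ and vanishes near $T$. We extend $\vp$ and $\phi$ by zero for $t>T$, put $w(t)=w_0$ for $t<0$, and write $K=B(w)-B(w_0)$. Let $d>0$ be small.

\textbf{Upper bound.} The average $\phi^d(t)=\frac1d\int_t^{t+d}\phi$ belongs to $\W_0$, by Jensen's inequality. Since $B$ is convex,
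\begin{align*}
-\int(w-w_0)\partial_t\phi^d&=\int\frac{w(t)-w(t-d)}d\,\beta(w(t))\vp(t)\\
&\ge\int\frac{K(t)-K(t-d)}d\,\vp(t)=-\int K(t)\,\frac{\vp(t+d)-\vp(t)}d.
\end{align*}
Insert this in $\Lambda(\phi^d)\le\delta\|\beta\|_\infty\|\vp\|_\infty$ and let $d\to0$. The flux term converges by Lemma~\ref{lem:basic}(b),(e), and the other terms by dominated convergence. We get $I\le\delta\|\beta\|_\infty\|\vp\|_\infty$.

\textbf{Lower bound.} Let $y\in C_c^\infty(\Omega)$. For $t<0$ put $\vp(t)=\vp(-t)$ and $\phi(t)=\beta(y)\vp(t)$. Then $\phi_d(t)=\frac1d\int_{t-d}^t\phi$ belongs to $\W_0$, and
\[-\int(w-w_0)\partial_t\phi_d=\int_{-d}^{T-d}\!\!\int_\Omega\frac{w(t+d)-w(t)}d\,\phi(t).\]
For $t>0$, convexity gives $(w(t+d)-w(t))\beta(w(t))\le K(t+d)-K(t)$. For $-d<t<0$ it gives
\[(w(t+d)-w_0)\beta(y)\le K(t+d)-K(t)+2\|\beta\|_\infty|y-w_0|.\]
Therefore
\[-\int(w-w_0)\partial_t\phi_d\le-\int K(t)\,\frac{\vp(t)-\vp(t-d)}d+2\|\beta\|_\infty\|\vp\|_\infty\|y-w_0\|_{L^1(\Omega)}.\]
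Insert this in $\Lambda(\phi_d)\ge-\delta\|\beta\|_\infty\|\vp\|_\infty$. Let $d\to0$, and then $y\to w_0$ in $L^1(\Omega)$. We get $I\ge-\delta\|\beta\|_\infty\|\vp\|_\infty$.
\end{proof}

\section{Comparison principle}\label{app:comp}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Write $\sigma=A(\nabla u)$ and $\hat\sigma=A(\nabla\hat u)$. Let $\beta\in\cB$ satisfy $\supp\beta'\subset[0,1]$ and $\beta(1)=1$. Put $r_l=e(\nabla u)\one_{\{l-1\le|u|\le l+1\}}$, and define $\hat r_l$ in the same way. By \eqref{layer}, both tend to $0$ in $L^1$.

(a) Subtract the inequalities \eqref{W} for $u$ and $\hat u$. This gives \eqref{Lam} with $\delta=\delta_l+\hat\delta_l$ and
\[w=S_l(u)-S_l(\hat u),\qquad\tau=\psi_l(u)\sigma-\psi_l(\hat u)\hat\sigma,\qquad F=\psi_l(u)f-\psi_l(\hat u)\hat f.\]
Where $|u|,|\hat u|\le l$, we have $\tau\cdot\nabla\beta(w)\ge0$ by (A3). Elsewhere $\beta'(w)\ne0$ forces $|u|,|\hat u|\ge l-1$, and then \eqref{FY} gives $|\tau\cdot\nabla\beta(w)|\le C(r_l+\hat r_l)$. Apply Lemma~\ref{lem:ibp} and let $l\to\infty$ to get
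\[-\int\big(B(u-\hat u)-B(u_0-\hat u_0)\big)\zeta'\le\int(f-\hat f)^+\zeta.\]
Letting $\beta\to\one_{(0,\infty)}$ and $\zeta\to\one_{[0,t]}$ gives \eqref{contr}.

(b) We evaluate $u,f$ at time $t$ and $\hat u,\hat f$ at time $s$. By (R1), $T_l(u(t))$ and $T_l(\hat u(s))$ belong to $\cK_A$ for a.e.\ $t$ and $s$. Let $\zeta(t,s)=\vartheta(t)\omega_d(t-s)$, where $0\le\vartheta\in C_c^\infty(0,T)$ and $d$ is small. Use (E) for $u$ with $\beta$ and $v=T_l(\hat u(s))$. Use (E) for $\hat u$ with $-\beta(-\,\cdot)$ and $v=T_l(u(t))$. Integrate each inequality in the other time variable, and add them. The flux terms contribute $\zeta$ times
\[\beta'(u-T_l(\hat u))\,\sigma\cdot\nabla(u-T_l(\hat u))+\beta'(T_l(u)-\hat u)\,\hat\sigma\cdot\nabla(\hat u-T_l(u)).\]
Where $|u|,|\hat u|<l$, this is nonnegative, because $A$ is monotone and independent of time. Elsewhere the first term vanishes unless $l-1\le|u|\le l+1$ and $|\hat u|\ge l-1$. By \eqref{FY} its modulus is then at most $C(r_l(t)+\hat r_l(s))$. The same bound holds for the second term. Letting $l\to\infty$, we obtain
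\[-\iiint B(u(t)-\hat u(s))\,\vartheta'(t)\,\omega_d(t-s)\,dx\,dt\,ds\le\iiint(f(t)-\hat f(s))^+\zeta\,dx\,dt\,ds.\]
Let $d\to0$ and $\beta\to\one_{(0,\infty)}$. It follows that
\[t\mapsto\int_\Omega(u-\hat u)^+(t)-\int_0^t\!\!\int_\Omega(f-\hat f)^+\]
is essentially nonincreasing.

It remains to identify its limit at $t=0$. For $v\in C_c^\infty(\Omega)$ and any $\beta\in\cB$, (E) gives
\[\operatorname*{ess\,lim\,sup}_{t\to0}\int_\Omega B(u(t)-v)\le\int_\Omega B(u_0-v).\]
Let $B\to|\cdot|$ uniformly, and then $v\to u_0$ in $L^1(\Omega)$. This shows that $u(t)\to u_0$ in $L^1(\Omega)$ as $t\to0$ outside a null set. The same holds for $\hat u$, and \eqref{contr} follows.
\end{proof}

\end{document}
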